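\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Sph}{{\mathbb{S}^2}}
\newcommand{\cd}{{\,\cdot\,}}
\newcommand{\Lb}{{\underline{L}}}

\begin{document}

\title[Almost global existence for wave systems]
{A short proof of almost global existence for systems of quasilinear
wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of quasilinear wave systems
$\Box u=F(u,u',u'')$ in three space dimensions, where $F$ may depend on
$u$ but contains no terms of type $u^2$.  Metcalfe and Rhoads showed
that data of size $\varepsilon$ give a lifespan of at least
$\exp(c/\varepsilon^{1/3})$.  We give a short proof of their theorem,
which also yields the optimal bound $\exp(c/\varepsilon)$ that Lindblad
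obtained for scalar equations.  Besides the usual energy inequality and
Sobolev embeddings, the proof needs one weighted estimate for the flat
wave operator.  Its multiplier passes from the conformal to the scaling
multiplier of Morawetz at distance about $1/\varepsilon$ from the light
cone.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the lifespan of small solutions $u=(u^1,\dots,u^M)$
of the system
\begin{equation}\label{eq}
\begin{cases}
 \Box u=F(u,u',u''),\quad (t,x)\in\R_+\times\R^3,\\
 u(0,\cd)=f,\quad \partial_tu(0,\cd)=g,
\end{cases}
\end{equation}
where $\Box=\partial_t^2-\Delta$ and
$u'=\partial u=(\partial_tu,\nabla u)$.  Repeated Greek indices are
summed over $0,\dots,3$, with $\partial_0=\partial_t$, and repeated
Roman indices over $1,2,3$.  The nonlinearity is smooth and quasilinear:
\begin{equation}\label{form}
 F(u,u',u'')=h^{\alpha\beta}(u,u')\,\partial_\alpha\partial_\beta u+G(u,u').
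\end{equation}
We require that it vanish to second order at the origin and that its
quadratic part contain no terms of type $u^2$.  In other words,
\begin{equation}\label{vanish}
 h^{\alpha\beta}(0,0)=0,\qquad G(0,0)=0,\qquad dG(0,0)=0,\qquad
 (\partial_{u^J}\partial_{u^K}G)(0,0)=0\quad\text{for all }J,K.
\end{equation}
The $M\times M$ matrices $h^{\alpha\beta}$ obey the usual symmetry
conditions
\begin{equation}\label{sym}
 h^{\alpha\beta}=h^{\beta\alpha}=(h^{\alpha\beta})^{\mathsf T}.
\end{equation}

We prove the following.

\begin{theorem}\label{main}
Let $F$ satisfy \eqref{form}, \eqref{vanish} and \eqref{sym}, and let
$R\ge1$.  There are constants $c,\varepsilon_0>0$, depending only on $F$
and $R$, with the following property.  If $f,g\in(C_c^\infty(\R^3))^M$
are supported in $\{|x|\le R\}$ and
\begin{equation}\label{small}
 \|f\|_{H^{10}}+\|g\|_{H^9}\le\varepsilon<\varepsilon_0,
\end{equation}
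then \eqref{eq} has a unique solution
$u\in(C^\infty([0,T_\varepsilon]\times\R^3))^M$, where
\begin{equation}\label{life}
 T_\varepsilon=\exp(c/\varepsilon).
\end{equation}
\end{theorem}

This contains the theorem of Metcalfe and Rhoads
\cite[Theorem 1.1]{MR}, in which
$T_\varepsilon=\exp(c/\varepsilon^{1/3})$.  They normalize $R=2$ and
write out the symmetry conditions and the proof for quadratic $F$.  We
keep the higher order terms, $u^3$ among them.  The power of
$\varepsilon$ in \eqref{life} is optimal: solutions of
$\Box u=(\partial_tu)^2$ blow up \cite{John}, and for suitable data they
do so by time $\exp(C/\varepsilon)$ \cite{Zhou}.  The sharp power for
systems was left open in \cite{MR}; see also \cite[Section 1.1]{Yu}.

When $F$ does not depend on $u$, the bound \eqref{life} goes back to
John and Klainerman \cite{JK} and Klainerman \cite{Kl}.  Lindblad
\cite{Lindblad} proved it for scalar equations that involve $u$.  His
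argument uses the identity $2u\,\partial u=\partial(u^2)$, which has no
counterpart for the products $u^J\partial u^K$ in a system.  In four
space dimensions, Metcalfe and Morgan \cite{MM} overcame the same
obstruction and extended a global existence theorem of H\"ormander
\cite{Hor91} to systems.  For systems in three dimensions, the only
earlier proof that we know of is that of \cite{MR}.  It combines local
energy estimates and ghost weighted $r^p$ estimates \cite{Alinhac,DR}
for perturbations of $\Box$ with the dyadic space-time Sobolev
inequalities of \cite{MTT}.  Twelve norms are propagated, and the terms
$u\,\partial u$ require an argument of normal form type.  None of these
steps, other than the use of a ghost weight, is needed below.

Our proof adds one norm to the classical argument of \cite{Kl}.  What
that argument lacks is the bound $|u|\lesssim\varepsilon/t$ for the
undifferentiated solution.  By integration inward from the light cone,
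this bound follows from control of $\|w(t-|x|)^{1/2}\partial u\|_{L^2}$,
with vector fields applied to $u$, provided that
$\int dz/w(z)\lesssim1$.  Such a norm is produced by the multiplier
\[
 w(t+r)(\partial_t+\partial_r)(ru)+w(t-r)(\partial_t-\partial_r)(ru)
\]
when $w'$ is positive and concave, and the price is a factor $w(t)/t$ on
the squared forcing term.  No power of $z$ is quite adequate.  For
$w(z)=z$ the integral diverges, and for higher powers $w(t)/t$ grows
polynomially.  On a time interval of length $T$, however, we can take
\[
 \frac1{w(z)}=\frac1{z^2}+\frac1{z\log(2T)}.
\]
Then the integral up to $2T$ is bounded, and $w(t)/t\le\log(2T)$.  As a
result, a forcing term of size $1/t$ costs a single logarithm in the
weighted norm, exactly as it does in the ordinary energy.  Moreover,
$w(z)\le z^2$, and a derivative gains a factor $(t-r)^{-1}$ at the
expense of one vector field.  The quasilinear terms can therefore be
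treated as forcing terms, bounded by the ordinary energy of one order
higher.  So the weighted estimate is needed only for $\Box$ itself.

Multipliers of this form are well known.  The cases $w(z)=z$ and
$w(z)=z^2$ are due to Morawetz \cite{Mor61,Mor62}.  The intermediate
powers, and the sign condition on the angular term, appear in the
fractional Morawetz estimate of Lindblad and Sterbenz \cite{LSt}; see
also \cite{LSc}.  Lai \cite{Lai} used power weights to prove weighted
$L^2$ estimates for the inhomogeneous equation, and
Theorem~\ref{thm.weighted} is an estimate of the same kind.  The bounded
exponential factor in its proof is a ghost weight in the sense of
Alinhac \cite{Alinhac}.  Ghost weights were attached to growing
multipliers in \cite{MR} and, for radial solutions, in \cite{KM}.  Our
contribution is the choice of a weight that depends on the lifespan, and
the observation that two norms then close the argument.  Unlike
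\cite{MR}, we use the Lorentz boosts, so the proof does not carry over
directly to exterior domains.

After fixing notation, we prove the energy estimates in
Section~\ref{sec.energy} and the decay and product estimates in
Section~\ref{sec.sobolev}.  Section~\ref{sec.proof} completes the proof
with a continuity argument.

\subsection{Notation}
We translate time so that the data are given at $t_0=R+1\ge2$, and we
fix $T>t_0$.  Implicit constants depend only on $F$ and $R$.  In
particular, they never depend on $T$.  We write $x=r\omega$ with $r=|x|$
and $\omega\in\Sph$, and $\|\cd\|$ is the $L^2(\R^3)$ norm at a fixed
time.  A scalar or vector valued function is \emph{admissible} if it is
smooth on $[t_0,T']\times\R^3$ for some $T'\le T$ and vanishes for
$r\ge t-1$.  All weights are evaluated only where $r\le t-1$, so that
$1\le t-r\le t+r\le2T$.

The letter $Z$ denotes any of the vector fields
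\[
 \partial_\alpha,\qquad \Omega_{ij}=x_i\partial_j-x_j\partial_i,\qquad
 \Omega_{0i}=t\partial_i+x_i\partial_t,\qquad S=t\partial_t+r\partial_r.
\]
A product of $|\mu|$ of them, in any order, is written $Z^\mu$.  We put
$|Z^{\le k}v|=\sum_{|\mu|\le k}|Z^\mu v|$ and define
$|\partial Z^{\le k}v|$ and $|\partial^{\le k}v|$ likewise.  Recall that
\begin{equation}\label{comm}
 [\Box,Z]\in\{0,2\Box\},\qquad
 [Z,\partial_\alpha]\in\operatorname{span}(\partial_0,\dots,\partial_3).
\end{equation}
In $\{r<t\}$, the identities $(t^2-r^2)\partial_t=tS-x_i\Omega_{0i}$ and
$t\partial_i=\Omega_{0i}-x_i\partial_t$ express each $\partial_\alpha$
in terms of $S$ and the $\Omega_{0i}$.  The coefficients are smooth,
homogeneous of degree $-1$, and $O((t-r)^{-1})$.  Hence
\begin{equation}\label{gain}
 (t-r)|\partial v|\lesssim|Z^{\le1}v|\quad\text{if }r<t,\qquad\qquad
 t|\partial v|+t^2|\partial^2v|\lesssim|Z^{\le2}v|\quad\text{if }r\le t/2.
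\end{equation}

Finally, we set
\[
 \Lambda=\log(2T)\ge1,\qquad w(z)=\frac{\Lambda z^2}{\Lambda+z},\qquad
 w_\pm=w(t\pm r),\qquad w'_\pm=w'(t\pm r).
\]
Since $1/w(z)=z^{-2}+(\Lambda z)^{-1}$, we have, for $z\ge1$,
\begin{equation}\label{w}
 \frac z2\le w(z)\le\min(z^2,\Lambda z),\qquad w(2z)\le4w(z),\qquad
 \int_1^{2T}\frac{dy}{w(y)}\le2.
\end{equation}
The derivative $w'(z)=\Lambda-\Lambda^3(\Lambda+z)^{-2}$ is positive and
concave.

\section{Energy estimates}\label{sec.energy}
We first recall the standard energy inequality for
$\Box_h=\Box-h^{\alpha\beta}\partial_\alpha\partial_\beta$.  Here $|h|$
is the sum of the operator norms of the matrices $h^{\alpha\beta}$.

\begin{theorem}\label{thm.energy}
Let $h^{\alpha\beta}(t,x)$ be smooth matrices that satisfy \eqref{sym}
and $|h|\le1/2$.  For admissible $v$,
\begin{equation}\label{energy}
 \|\partial v(t)\|\lesssim\|\partial v(t_0)\|
 +\int_{t_0}^t\Bigl(\|\Box_hv(s)\|
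 +\|\partial h(s)\|_{L^\infty}\|\partial v(s)\|\Bigr)\,ds.
\end{equation}
\end{theorem}

\begin{proof}
The quantity
$E=\int(|\partial v|^2-\partial_tv\cdot h^{00}\partial_tv
+\partial_iv\cdot h^{ij}\partial_jv)\,dx$ is comparable to
$\|\partial v\|^2$.  By \eqref{sym} and integration by parts,
$E'=2\int\partial_tv\cdot\Box_hv\,dx
+O(\|\partial h\|_{L^\infty}\|\partial v\|^2)$.  Integrating the
resulting inequality for $E^{1/2}$ gives \eqref{energy}.
\end{proof}

The next estimate is the main tool.

\begin{theorem}\label{thm.weighted}
For admissible $v$,
\begin{equation}\label{weighted}
 \|w_-^{1/2}\partial v(t)\|^2\lesssim\|\partial v(t_0)\|^2
 +\Lambda\int_{t_0}^t s\,\|w_-^{1/2}\Box v(s)\|^2\,ds.
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $v$ is scalar.  Let $L=\partial_t+\partial_r$,
$\Lb=\partial_t-\partial_r$ and $\psi=rv$.  With $\nabla_\omega$ and
$\Delta_\omega$ denoting the gradient and the Laplacian on $\Sph$, we
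have
\begin{equation}\label{polar}
 r\Box v=L\Lb\psi-r^{-2}\Delta_\omega\psi.
\end{equation}
Define
\[
 \kappa=\exp\Bigl(-\int_1^{t+r}\frac{dy}{w(y)}-\int_1^{t-r}\frac{dy}{w(y)}\Bigr),
 \qquad a=\kappa w_+,\qquad b=\kappa w_-.
\]
Then $e^{-4}\le\kappa\le1$ by \eqref{w}, and
\[
 \Lb a=-2\kappa\frac{w_+}{w_-},\qquad Lb=-2\kappa\frac{w_-}{w_+},\qquad
 La=2\kappa(w_+'-1),\qquad \Lb b=2\kappa(w_-'-1).
\]
Multiply \eqref{polar} by $2(aL\psi+b\Lb\psi)$ and integrate by parts on
$\Sph$.  This gives
\begin{equation}\label{identity}
\begin{split}
 \int_\Sph 2r\Box v\,(aL\psi&+b\Lb\psi)\,d\omega
 =\int_\Sph\Bigl(a\Lb|L\psi|^2+bL|\Lb\psi|^2
   +r^{-2}(aL+b\Lb)|\nabla_\omega\psi|^2\Bigr)\,d\omega\\
 &=\int_\Sph\Bigl(\Lb P+LQ+2\kappa\frac{w_+}{w_-}|L\psi|^2
   +2\kappa\frac{w_-}{w_+}|\Lb\psi|^2+D|\nabla_\omega v|^2\Bigr)\,d\omega,
\end{split}
\end{equation}
where
\[
 P=a|L\psi|^2+b|\nabla_\omega v|^2,\qquad
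 Q=b|\Lb\psi|^2+a|\nabla_\omega v|^2,
\]
and
\[
 D=-r^2\bigl(L(ar^{-2})+\Lb(br^{-2})\bigr)
 =2\kappa\Bigl(2+\frac{w_+-w_-}{r}-w_+'-w_-'\Bigr).
\]
The concave function $w'$ lies above its chords, so
$w_+-w_-=\int_{t-r}^{t+r}w'(y)\,dy\ge r(w_+'+w_-')$.  Thus $D\ge0$.

On the left side of \eqref{identity}, two applications of
$2yz\le2y^2+z^2/2$ give
\[
 2r\Box v\,(aL\psi+b\Lb\psi)\le2\kappa\frac{w_+}{w_-}|L\psi|^2
 +2\kappa\frac{w_-}{w_+}|\Lb\psi|^2+\kappa w_+w_-r^2|\Box v|^2,
\]
and the first two terms cancel against the right side of
\eqref{identity}.  We now integrate in $r$.  We have
$\Lb P+LQ=\partial_t(P+Q)+\partial_r(Q-P)$.  There is no boundary term,
because $a=b$, $L\psi=-\Lb\psi$ and $\nabla_\omega v=0$ at $r=0$.  Since
$w_+\le2\Lambda t$, we obtain
\begin{equation}\label{derivative}
 \frac{d}{dt}\int_0^\infty\!\!\int_\Sph(P+Q)\,d\omega\,dr
 \le\int w_+w_-|\Box v|^2\,dx\le2\Lambda t\,\|w_-^{1/2}\Box v\|^2.
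\end{equation}

It remains to compare $P+Q$ with $|\partial v|^2$.  As $b\le a$, we have
$e^{-4}w_-\Theta\le P+Q\le4t^2\Theta$, where
\[
 \Theta=|L\psi|^2+|\Lb\psi|^2+2|\nabla_\omega v|^2
 =2r^2|\partial v|^2+2\partial_r(rv^2).
\]
Moreover, $\int\partial_r(rv^2)\,dr=0$ and
$\int w_-\partial_r(rv^2)\,dr=\int w_-'rv^2\,dr\ge0$.  Therefore
\[
 2e^{-4}\|w_-^{1/2}\partial v\|^2
 \le\int_0^\infty\!\!\int_\Sph(P+Q)\,d\omega\,dr\le8t^2\|\partial v\|^2.
\]
Integrate \eqref{derivative} over $[t_0,t]$, and use the lower bound at
time $t$ and the upper bound at time $t_0$.
\end{proof}

\section{Sobolev estimates}\label{sec.sobolev}
In this section the time $t$ is fixed.  As in \cite{Kl}, we use the
embedding $H^2\subset L^\infty$ on $\Sph$ and on the unit ball of
$\R^3$.  After rescaling the ball and applying \eqref{gain}, these read
\begin{align}
 \sup_{\omega\in\Sph}|\phi(t,r\omega)|^2
 &\lesssim\int_\Sph|Z^{\le2}\phi(t,r\omega)|^2\,d\omega,\label{sphere}\\
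 \sup_{|x|\le t/2}|\phi(t,x)|^2
 &\lesssim t^{-3}\int_{|x|\le t/2}|Z^{\le2}\phi(t,x)|^2\,dx.\label{ball}
\end{align}
The first lemma recovers a function from its gradient.  The bound on
$\int dy/w(y)$ ensures that no logarithm is lost.

\begin{lemma}\label{lem.decay}
Let $v$ be admissible, and let $m=1$ or $m=w_-$.  For $0<r\le t-1$,
\begin{equation}\label{trace}
 m\int_\Sph|v(t,r\omega)|^2\,d\omega
 \lesssim\frac{w_-}{rt}\,\|m^{1/2}\partial v\|^2.
\end{equation}
Furthermore,
\begin{equation}\label{decay}
 \|v\|_{L^\infty}\lesssim t^{-1}\|w_-^{1/2}\partial Z^{\le2}v\|.
\end{equation}
\end{lemma}

\begin{proof}
Since $v(t,r\omega)=-\int_r^{t-1}(\partial_rv)(t,\rho\omega)\,d\rho$,
the Cauchy--Schwarz inequality gives
\[
 \int_\Sph|v(t,r\omega)|^2\,d\omega
 \le\|m^{1/2}\partial v\|^2\int_r^{t-1}\frac{d\rho}{\rho^2\,m(t,\rho)}.
\]
If $m=1$, the last integral is at most $(t-r)/(rt)\le2w_-/(rt)$.
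Suppose that $m=w_-$.  By \eqref{w}, the range $\rho\ge t/2$ contributes
at most $8/t^2\le8/(rt)$.  In the range $\rho\le t/2$ we have
$w(t-\rho)\ge t/4$, so it contributes at most $4/(rt)$.  This proves
\eqref{trace}.

In particular,
$\int_\Sph|Z^{\le2}v(t,r\omega)|^2\,d\omega
\lesssim(rt)^{-1}\|w_-^{1/2}\partial Z^{\le2}v\|^2$.  To get
\eqref{decay}, insert this in \eqref{sphere} for $r\ge t/2$ and in
\eqref{ball} for $r\le t/2$.
\end{proof}

The second lemma handles products in which the undifferentiated factor
carries the most vector fields.  For $m=1$ it takes the place of the
Hardy inequality in $t-r$ that is used in \cite{Lindblad,MR}.

\begin{lemma}\label{lem.product}
Let $v$ and $\phi$ be scalar and admissible, and let $m=1$ or $m=w_-$.
Then
\begin{equation}\label{product}
 \|m^{1/2}v\phi\|\lesssim
 t^{-1}\|m^{1/2}\partial v\|\,\|w_-^{1/2}Z^{\le2}\phi\|.
\end{equation}
\end{lemma}

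\begin{proof}
By \eqref{trace},
\[
 \|m^{1/2}v\phi\|^2\lesssim\|m^{1/2}\partial v\|^2
 \int_0^{t-1}w_-\sup_\omega|\phi(t,r\omega)|^2\,\frac rt\,dr.
\]
We claim that the integral is
$\lesssim t^{-2}\|w_-^{1/2}Z^{\le2}\phi\|^2$.  For the part where
$r\ge t/2$, this follows from \eqref{sphere} and $r/t\le2r^2/t^2$.  For
the part where $r\le t/2$, it follows from \eqref{ball}, since
$w_-\le w(t)\le4w_-$ there.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec.proof}
We begin with the classical local theory.  Fix $0<\eta\le1$ so that
$|h(u,u')|\le1/2$ whenever $|\partial^{\le1}u|\le2\eta$.  Put
$p_\alpha=\partial_\alpha u$ and $H^{ij}=\delta^{ij}I+h^{ij}$.  In this
range, \eqref{eq} is equivalent to the system
\begin{equation}\label{first}
 \partial_tu=p_0,\qquad
 (I-h^{00})\partial_tp_0=2h^{0j}\partial_jp_0+H^{ij}\partial_ip_j+G,\qquad
 H^{ij}\partial_tp_j=H^{ij}\partial_jp_0,
\end{equation}
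which is symmetric hyperbolic by \eqref{sym}.  We use the following
standard facts; see \cite[Chapter 16, Sections 1--3]{Taylor}, and
compare \cite[Section 6.4]{Hor97}.
\begin{enumerate}
\item[(i)] Smooth, compactly supported data with
$|\partial^{\le1}u(t_0,\cd)|\le\eta$ give a smooth solution for a short
time, and this solution is unique for as long as
$|\partial^{\le1}u|\le\eta$.
\item[(ii)] If the solution exists on a bounded interval $[t_0,T_*)$ and
satisfies $|\partial^{\le2}u|\le\eta$ there, then it extends smoothly
beyond $T_*$.
\end{enumerate}
By \eqref{vanish}, a smooth solution satisfies
$|\Box u|\le C|\partial^{\le1}u|$ on each compact set.  Finite speed of
propagation for $\Box$ then shows that $u=0$ for $r\ge t-1$.

\subsection{Boundedness}
Let $u$ be a smooth solution on $[t_0,T']$, where $T'\le T$.  Every
$Z^\mu u$ is admissible.  Set
\[
 X=X(T')=\sup_{t_0\le t\le T'}
 \Bigl(\|\partial Z^{\le9}u(t)\|+\|w_-^{1/2}\partial Z^{\le8}u(t)\|\Bigr).
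\]
We shall find $C_0\ge1$ and $0<\delta\le1$, depending only on $F$ and
$R$, such that for $\varepsilon\le\delta$
\begin{equation}\label{goal}
 X(t_0)\le C_0\varepsilon,\qquad\text{and}\qquad
 X\le C_0\varepsilon+C_0\Lambda X^2\quad\text{whenever }\Lambda X\le\delta.
\end{equation}

\medskip
\noindent\emph{The data.}
Let $V=(f,g,\nabla f)$, so that $\|V\|_{H^9}\lesssim\varepsilon$.  Use
\eqref{first} to eliminate time derivatives.  At $t=t_0$, each
derivative of $u$ of order at most $10$ becomes a sum of nonempty
products of factors $\nabla^kV$ of total order at most $9$, with
coefficients that are smooth in $V$.  In each product all factors but
one have $k\le4$, and these are $O(\varepsilon)$ in $L^\infty$.  Hence
$\|\partial^{\le10}u(t_0)\|\lesssim\varepsilon$.  On the support of the
data, $w_-\le t_0^2$ and the coefficients of the vector fields are
bounded.  Thus $X(t_0)\lesssim\varepsilon$.

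\medskip
\noindent\emph{Decay.}
From now on assume that $\Lambda X\le\delta$, and write $h=h(u,u')$.  By
\eqref{decay}, $|Z^{\le6}u|\lesssim X/t$.  Since $X\le\delta$, we may
choose $\delta$ so that $|Z^{\le6}u|\le\eta$.  Then $|h|\le1/2$ and
\begin{equation}\label{pointwise}
 |Z^{\le6}u|+|h|+|\partial h|\lesssim X/t.
\end{equation}

\medskip
\noindent\emph{The commuted equation.}
We claim that, for $|\mu|=j\le9$,
\begin{equation}\label{leibniz}
 |\Box_hZ^\mu u|\lesssim|Z^{\le6}u|\,|\partial Z^{\le j}u|
 +\bigl(|\partial Z^{\le5}u|+|Z^{\le4}u|^2\bigr)|Z^{\le j}u|.
\end{equation}
By \eqref{vanish} and Taylor's formula, each component of $F$ is a sum
of monomials of the types $u\,\partial u$, $\partial u\,\partial u$,
$u\,\partial^2u$, $\partial u\,\partial^2u$ and $u^3$, with coefficients
that are smooth in $(u,u')$.  Apply $Z^\mu$ to the equation, use
\eqref{comm}, and move
$h^{\alpha\beta}\partial_\alpha\partial_\beta Z^\mu u$ to the left.
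Each component of $\Box_hZ^\mu u$ is then a sum, with bounded
coefficients, of products
\[
 \prod_{k=1}^{l}\partial^{d_k}Z^{\mu_k}u^{J_k},\qquad l\ge2,\quad
 0\le d_k\le2,\quad \sum_k|\mu_k|\le j,\quad d_k+|\mu_k|\le j+1,
\]
where $l\ge3$ if all the $d_k$ vanish.  Order the factors so that
$|\mu_1|$ is largest.  Each of the other factors has $|\mu_k|\le4$ and
so is bounded by $|Z^{\le6}u|\le1$.  If $d_1\ge1$, the product is
bounded by the first term on the right of \eqref{leibniz}.  If $d_1=0$,
then either some other factor is differentiated, or there are at least
two other factors and none is differentiated.  In both cases the product
is bounded by the second term.  This proves \eqref{leibniz}.

\medskip
\noindent\emph{The forcing terms.}
Suppose that either $m=1$ and $j\le9$, or $m=w_-$ and $j\le8$.  In both
cases $\|m^{1/2}\partial Z^{\le j}u\|\le X$, and we claim that
\begin{equation}\label{forcing}
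 \|m^{1/2}\Box_hZ^\mu u\|\lesssim X^2/t,\qquad|\mu|=j.
\end{equation}
For the first term on the right of \eqref{leibniz}, this is immediate
from \eqref{pointwise}.  For the second we use \eqref{product}, with $v$
a component of some $Z^\nu u$, $|\nu|\le j$.  It suffices to check that
$\|w_-^{1/2}Z^{\le2}\phi\|\lesssim X$ for the two kinds of $\phi$ that
occur.  If $\phi$ is a component of $\partial Z^\lambda u$ with
$|\lambda|\le5$, this follows from \eqref{comm} and the definition of
$X$.  Otherwise $\phi$ is a product of two factors $Z^\lambda u^J$ with
$|\lambda|\le4$.  Then $|Z^{\le2}\phi|\lesssim X^2/t^2$ by
\eqref{pointwise}.  Since $w_-\le\Lambda t$ and $\phi$ is supported in
$\{r\le t\}$,
\[
 \|w_-^{1/2}Z^{\le2}\phi\|\lesssim(\Lambda t)^{1/2}\,t^{3/2}\,\frac{X^2}{t^2}
 =\Lambda^{1/2}X^2\le X.
\]
This proves \eqref{forcing}.

For $|\mu|\le8$ we can also pass from $\Box_h$ to $\Box$.  Indeed,
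$w_-^{1/2}\le t-r$, so \eqref{gain} and \eqref{comm} give
$w_-^{1/2}|\partial^2Z^\mu u|\lesssim|\partial Z^{\le9}u|$.  By
\eqref{pointwise} and \eqref{forcing},
\begin{equation}\label{flat}
 \|w_-^{1/2}\Box Z^\mu u\|\lesssim\|w_-^{1/2}\Box_hZ^\mu u\|
 +\|h\|_{L^\infty}\|\partial Z^{\le9}u\|\lesssim X^2/t,\qquad|\mu|\le8.
\end{equation}

\medskip
\noindent\emph{The two energies.}
Insert \eqref{pointwise} and \eqref{forcing}, with $m=1$, in
\eqref{energy}, and insert \eqref{flat} in \eqref{weighted}.  As
$\int_{t_0}^Tds/s\le\Lambda$, we find for $t_0\le t\le T'$ that
\[
 \|\partial Z^{\le9}u(t)\|\lesssim\varepsilon+\Lambda X^2,\qquad
 \|w_-^{1/2}\partial Z^{\le8}u(t)\|^2\lesssim\varepsilon^2+\Lambda^2X^4.
\]
Together these give \eqref{goal}.

\subsection{Continuation}
Choose $c>0$ so that $8C_0c\le\min(\delta,1/(2C_0))$, and take
$T=t_0+\exp(c/\varepsilon)$.  Then
$\Lambda\le c/\varepsilon+\log(2t_0+2)$.  We choose
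$\varepsilon_0\le\delta$ so small that, for $\varepsilon<\varepsilon_0$,
fact (i) applies and $\Lambda\varepsilon\le2c$.

Suppose that the solution exists on $[t_0,T']$, where $T'\le T$, and
that $X(T')\le4C_0\varepsilon$.  Then $\Lambda X\le8C_0c$, so
\eqref{goal} gives $X\le C_0\varepsilon+X/2$, that is,
$X(T')\le2C_0\varepsilon$.  The function $X(T')$ is continuous, and
$X(t_0)\le C_0\varepsilon$.  Hence $X(T')\le2C_0\varepsilon$ for every
$T'\le T$ in the interval of existence.  In particular,
$|\partial^{\le2}u|\le|Z^{\le6}u|\le\eta$ at all such times.  By (ii)
the solution exists on all of $[t_0,T]$, and by (i) it is unique.
Translating time back by $t_0$ proves Theorem~\ref{main}. \qed

\end{document}
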